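# The maximum order of a reduced graph with given rank or given negative inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is reduced if it has no isolated vertex and no two vertices with the same neighbourhood. We prove that a reduced graph of rank $r$ has at most $2^{(r+2)/2}-2$ vertices if $r$ is even, and at most $5\cdot 2^{(r-3)/2}-2$ vertices if $r$ is odd. This settles a conjecture of Akbari, Cameron and Khosrovshahi. We also prove Mohammadian's conjecture that a reduced graph with $k$ negative eigenvalues has at most $2^{k+1}-2$ vertices. In both cases we determine all extremal graphs. The proofs are self-contained and use no computer.

## 1. Introduction

The rank and the eigenvalues of a graph $G$ are those of its real adjacency matrix $A(G)$. For $r\ge2$ put
$$m(r)=\begin{cases}2^{(r+2)/2}-2,& r\text{ even},\\ 5\cdot2^{(r-3)/2}-2,& r\text{ odd}.\end{cases}$$

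### Previous results

**Rank.** Kotlov and Lovász [7] proved that a reduced graph of rank $r$ has $O(2^{r/2})$ vertices. Akbari, Cameron and Khosrovshahi [1] conjectured that the exact maximum is $m(r)$, a value attained by constructions in [1, 7].

Haemers and Peeters [6] proved the conjecture for graphs containing an induced $\frac r2K_2$ or $\frac{r-3}2K_2\cup K_3$. Ghorbani, Mohammadian and Tayfeh-Rezaie [4] found the maximum order among triangle-free graphs. The best general results are due to the same authors [5]: the order is at most $8m(r)+14$, and if the conjecture is false then it fails for some $r\le46$. The cases $r\le9$ were verified by computer [1, 5].

**Negative eigenvalues.** Torgašev [11] proved that only finitely many reduced graphs have exactly $k$ negative eigenvalues. He found that the maximum orders for $k=1,2,3$ are $2,6,14$ [12, 13]. Basso [3] gave a quantitative version of the finiteness theorem. Mohammadian [8] conjectured that the maximum is $2^{k+1}-2$ for every $k$.

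Both conjectures are recorded as open in [2, Section 2].

### New results

Let $G$ have $n$ vertices, and put $A_0=A(G\cup K_1)$. Define two graphs on $2n+2$ vertices.

- $G^+$ is the construction of [7]. Replace each vertex $v$ by two nonadjacent copies $v',v''$. Then add a vertex $x$ adjacent to every $v''$, and a pendant vertex adjacent to $x$.
- $G^*$ is the regular graph with adjacency matrix $\begin{pmatrix}A_0&J-A_0\\J-A_0&A_0\end{pmatrix}$, where $J$ is the all-ones matrix.

Working up to isomorphism, let $\mathcal E_2=\{K_2\}$, $\mathcal E_3=\{K_3\}$ and $\mathcal E_{r+2}=\{G^+,G^*:G\in\mathcal E_r\}$.

**Theorem 1.** *A reduced graph of rank $r\ge2$ has at most $m(r)$ vertices. Equality holds exactly for the graphs in $\mathcal E_r$, and there are $\lfloor r/2\rfloor$ of them.*

**Theorem 2.** *A reduced graph with exactly $k\ge1$ negative eigenvalues has at most $2^{k+1}-2$ vertices. Equality holds exactly for the $k$ graphs in $\mathcal E_{2k}$.*

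It was already known that these orders are attained. The upper bounds and the classifications, for all $r$ and $k$, are new.

### Method

We start from the key idea of [4], which goes back to [7]. One deletes a smallest set of vertices that creates twins. The rank drops, the twins come in pairs, and all pairs attach to the deleted set in the same way. Coding bounds then control the size of the deleted set. Our treatment of the twin pairs also draws on [5].

The new ingredient is to run this argument on a whole switching class, in the sense of Seidel [10]. This puts adjacent and nonadjacent pairs on the same footing. If no small set can be deleted, the associated $\pm1$ matrix $S$ satisfies $S_{uv}(S^2)_{uv}\le0$ for *all* $u\ne v$. This gives information on $\operatorname{tr}S^3$ that a spherical-code bound does not use, and it handles the small ranks where the method of [5] fails.

## 2. Sign matrices

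A *sign matrix* is a nonempty symmetric $\pm1$ matrix whose diagonal entries are all $1$. It is *reduced* if no two rows are equal or opposite. We write $N$ for its order, $d$ for its rank, and $p$ for its number of positive eigenvalues.

*Switching* means negating some rows and the corresponding columns. We write $S\sim S'$ if $S$ and $S'$ differ by switching and a simultaneous permutation of rows and columns. This preserves $N$, $d$, $p$ and reducedness.

For a graph $G$ put $S(G)=J-2A(G\cup K_1)$. The added vertex gives an all-ones row and column. Hence $S(G)$ is reduced if and only if $G$ is. Subtracting that row and column from the others shows that $S(G)$ is congruent to $(1)\oplus(-2A(G))$. So if $G$ has order $n$, rank $r$ and $k$ negative eigenvalues, then
$$N=n+1,\qquad d=r+1,\qquad p=k+1. \tag{1}$$
Conversely, any row $u$ of a sign matrix can be made all-ones by switching. The result is $S(G)$ for a graph $G$, called the *descendant* at $u$.

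### The vector model

Let $S$ be a reduced sign matrix. It induces a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$ on $V=\mathbb R^N/\ker S$, which has dimension $d$ and positive index $p$. The images of the standard basis vectors form a spanning set $X$ with Gram matrix $S$. We call its elements *points*. No two points are equal or opposite, and switching replaces some points by their negatives. We call $\langle z,z\rangle$ the *norm* of a vector $z$.

For a finite set $Y\subseteq V$, the symbols $d(Y)$, $p(Y)$, $\sim$ and the word "reduced" refer to the Gram matrix of $Y$. We use three elementary facts.

**(F1)** If $Y$ is orthogonal to a totally isotropic subspace $W$ of dimension $j$, then $d(Y)\le d-2j$ and $p(Y)\le p-j$. Indeed, $W^\perp/W$ has dimension $d-2j$ and positive index $p-j$.

**(F2)** If $Y$ is orthogonal to a vector of positive norm, then $p(Y)\le p-1$.

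**(F3)** Any three distinct points are linearly independent. Indeed, a nontrivial relation $\alpha u+\beta v+\gamma z=0$ must have $\alpha\beta\gamma\neq0$. Rows $u$ and $v$ agree in some position and differ in another. So $|\alpha+\beta|=|\gamma|=|\alpha-\beta|$, which gives $\alpha\beta=0$, a contradiction.

For distinct points $u,v$ define
$$w_{uv}=\tfrac12\big(u-\langle u,v\rangle v\big).$$
This vector is nonzero, isotropic, and orthogonal to $u$ and $v$. Its inner product with any point is $0$ or $\pm1$. Put
$$T_{uv}=\{x\in X:\langle w_{uv},x\rangle\ne0\}=\{x\in X:\langle u,v\rangle\langle v,x\rangle\langle x,u\rangle=-1\},$$
$$t_{uv}=|T_{uv}|,\qquad t=\min_{u\ne v}t_{uv}\ge1 .$$
The sets $T_{uv}$ are invariant under switching. Summing the triple products over $x$ gives
$$S_{uv}(S^2)_{uv}=N-2t_{uv}. \tag{2}$$
Also,
$$T_{uv}\text{ is orthogonal to }u+\langle u,v\rangle v,\text{ which has norm }4. \tag{3}$$

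Two points of $Y\subseteq X$ are *twins in $Y$* if their rows in the Gram matrix of $Y$ are equal or opposite. For $u,v\in Y$, this happens exactly when $T_{uv}\cap Y=\varnothing$. In particular,
$$\text{every }Y\subseteq X\text{ with }|Y|>N-t\text{ is reduced.} \tag{4}$$
Choosing one point from each twin class of $Y$ gives a reduced set.

Let $E_N=2I-J$ be of order $N$.

**Lemma 3.** *Up to $\sim$, the reduced sign matrices with $d\le4$ or $p\le2$ are $E_1,E_3,E_4$. They have $(d,p)=(1,1),(3,2),(4,3)$ respectively.*

*Proof.* Switch so that one point $u$ has inner product $-1$ with all the others. Suppose two other points $v,z$ satisfy $\langle v,z\rangle=1$. By (F3), $u+v$ and $u+z$ span a plane. This plane is totally isotropic and orthogonal to $u$. Then (F1) gives $d\ge5$ and $p\ge3$, a contradiction.

Hence $S\sim E_N$. The matrix $E_2$ is not reduced. For $N\ge3$, the eigenvalues of $E_N$ are $2$, with multiplicity $N-1$, and $2-N$. ∎

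### Doubling

The *double* of a reduced sign matrix $S$ is
$$\widehat S=\begin{pmatrix}S&S&\mathbf 1\\ S&S&-\mathbf 1\\ \mathbf 1^{\mathsf T}&-\mathbf 1^{\mathsf T}&1\end{pmatrix}.$$
To realise it, add to $V$ an orthogonal plane with basis $w,x_0$, where $\langle w,w\rangle=0$ and $\langle w,x_0\rangle=\langle x_0,x_0\rangle=1$. The points are $y\pm w$ for $y\in X$, together with the *apex* $x_0$.

Thus $\widehat S$ is reduced and has parameters $(2N+1,\,d+2,\,p+1)$. Its class under $\sim$ depends only on that of $S$. We call every matrix in this class a double. In $\widehat S$ we have
$$t_{y+w,\,y-w}=1,\qquad t_{x_0,\,y+w}=N. \tag{5}$$
Indeed, the first of the two sets is $\{x_0\}$, and the second contains exactly one point from each pair $y'\pm w$. Both numbers in (5) are less than half the order of $\widehat S$.

Define $M_1=E_1$, $M_4=E_4$ and $M_{d+2}=\widehat{M_d}$. For $d\neq2$, the matrix $M_d$ has rank $d$ and order
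$$g(d)=\begin{cases}2^{(d+1)/2}-1,& d\text{ odd},\\ 5\cdot2^{(d-4)/2}-1,& d\ge4\text{ even}.\end{cases}$$
Put $g(2)=1$. The values $g(1),g(2),\dots$ are then $1,1,3,4,7,9,15,19,31,39,63,\dots$. Note that $M_3\sim E_3$, and that $M_{2p-1}$ has exactly $p$ positive eigenvalues.

We prove the following matrix form of the main theorems.

**Theorem 4.** *Let $S$ be a reduced sign matrix.*

*(a) $N\le2^p-1$, and equality implies $S\sim M_{2p-1}$.*

*(b) $N\le g(d)$, and equality implies $S\sim M_d$.*

## 3. A closest pair

Assume $N\ge3$. Fix $u,v$ with $t_{uv}=t$, and put
$$w=w_{uv},\qquad T=T_{uv},\qquad H=X\setminus T.$$
Then $u$ and $v$ are twins in $H$.

If $a,a'$ are any twins in $H$, then $T_{aa'}\subseteq T$, so $T_{aa'}=T$ by minimality. After switching so that $\langle a,a'\rangle=1$, their rows are therefore equal on $H$ and opposite on $T$. Three signs cannot be pairwise opposite, so each twin class of $H$ has at most two points.

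Moreover, let $z\in H\setminus\{a,a'\}$. Then $T_{az}\cap H=T_{a'z}\cap H$, and each point of $T$ lies in exactly one of $T_{az}$ and $T_{a'z}$. Thus $2t\le t_{az}+t_{a'z}=t+2|T_{az}\cap H|$, that is,
$$t\le2\,|T_{az}\cap H|. \tag{6}$$

Let $s\ge1$ be the number of twin pairs in $H$. Let $R$ be the set of points of $H$ that have no twin in $H$. Let $L$ consist of $R$ and one point from each twin pair. Then $L$ is reduced. By counting and by (F1),
$$|L|=s+|R|,\qquad N=t+s+|L|,\qquad d(L)\le d-2,\qquad p(L)\le p-1. \tag{7}$$

**Lemma 5.** *Suppose that $N>2|L|$ and that $H$ is not orthogonal to any totally isotropic plane. Then, after switching, the following hold.*

*(i) We have $\langle w,x\rangle=1$ for all $x\in T$. The twin pairs of $H$ are $\{y+w,y-w\}$ for $y\in D$, where $D$ is a set of $s$ vectors orthogonal to $w$ and to $T$. The Gram matrix of $D$ is a reduced sign matrix.*

*(ii) Twins in $T$ have inner product $-1$, and each twin class of $T$ has at most two points.*

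*(iii) We have $d(D)+d(T)\le d$ and $p(D)+p(T)\le p$. If $T$ is not reduced, these bounds improve to $d-2$ and $p-1$.*

*(iv) If $t=1$, then $X$ is the double of $L$.*

*(v) If $s=1$, then $L$ is not a double.*

*Proof.* By (7), the assumption $N>2|L|$ says that $t>|R|$. Hence no set $T_{ab}$ is contained in $R$.

(i) For twins $a,a'$ in $H$, the vector $w_{aa'}$ lies in the span of $H$ and is orthogonal to $H$. These vectors therefore span a totally isotropic subspace orthogonal to $H$. By assumption this subspace is $\mathbb Rw$. Taking inner products with a point of $T$ shows that $w_{aa'}=\pm w$.

Switch so that $\langle a,a'\rangle=1$ for each twin pair and $\langle w,x\rangle=1$ for each $x\in T$. Let $D$ be the set of midpoints $y=(a+a')/2$. The twin pairs are then $\{y\pm w\}$. Each $y$ is orthogonal to $w$. It is also orthogonal to $T$, since the rows of $a$ and $a'$ are opposite on $T$. The Gram matrix of $D$ equals that of the points $y+w$, so it is a sign matrix.

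Suppose two of its rows $y,y'$ are equal or opposite, and put $\varepsilon=\langle y,y'\rangle$. The points $a=y+w$ and $b=y'+\varepsilon w$ satisfy $w_{ab}=(y-\varepsilon y')/2$. This vector is orthogonal to $D$, $w$ and $T$. So $T_{ab}\subseteq R$, a contradiction.

(ii) If $x,x'$ are twins in $T$, then $w_{xx'}$ is orthogonal to $T$ and to $D$. If $\langle x,x'\rangle=1$, it is also orthogonal to $w$. Then $T_{xx'}\subseteq R$, a contradiction. Hence $\langle x,x'\rangle=-1$. A third twin would have inner product $-1$ with both $x$ and $x'$. It would then lie in $T_{xx'}\cap T$, which is empty.

(iii) The Gram matrix of $D\cup T$ is block diagonal, which gives the first two bounds. If $x,x'$ are twins in $T$, then $D\cup T$ is orthogonal to the isotropic vector $w_{xx'}$, and (F1) applies.

(iv) Here $R=\varnothing$, so the claim follows from (i).

(v) Let $\{a,a'\}$ be the twin pair, with $a\in L$. For every $z\in L\setminus\{a\}$ we have $a'\notin T_{az}$. So (6) gives
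$$2|T_{az}\cap L|\ge t\ge|R|+1=|L|.$$
By (5), no point $a$ of a double has this property. ∎

## 4. Proof of Theorem 4(a)

Write $h(p)=2^p-1$. We use induction on $p$. Lemma 3 covers $p\le2$. Let $p\ge3$ and $N\ge h(p)$. It suffices to show that $S\sim M_{2p-1}$.

**First, $t<N/2$.** Suppose that $t\ge N/2$. If some $t_{uv}>N/2$, then $T_{uv}$ is reduced by (4), and $p(T_{uv})\le p-1$ by (3) and (F2). Induction gives $N<2h(p-1)<h(p)$, a contradiction.

So every $t_{uv}$ equals $N/2$, and (2) gives $S^2=NI$. The eigenvalues of $S$ are then $\pm\sqrt N$. The trace is positive, so $N<2p$. This contradicts $N\ge2^p-1$.

**Applying Lemma 5.** In the notation of Section 3, we now have $|H|>N/2$, and so
$$|L|\ge|H|/2>N/4>h(p-2).$$
By induction $p(L)>p-2$. By (F1), $H$ is not orthogonal to a totally isotropic plane. Induction also gives $|L|\le h(p-1)<N/2$. Thus Lemma 5 applies, and
$$s+t=N-|L|\ge2^{p-1}. \tag{8}$$

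Suppose $s=1$. Then $|L|=|H|-1\ge h(p-1)$, so $L\sim M_{2p-3}$. This is a double, contrary to Lemma 5(v).

Suppose $s,t\ge2$. Put $\alpha=p(D)$ and $\beta=p-\alpha$. By Lemma 3, $\alpha\ge2$.

- If $T$ is reduced, then $2\le p(T)\le\beta$ and $t\le h(\beta)$.
- Otherwise $1\le p(T)\le\beta-1$ and $t\le2h(\beta-1)<h(\beta)$.

In both cases $\alpha,\beta\le p-2$. Hence $s+t\le h(\alpha)+h(\beta)\le2h(p-2)<2^{p-1}$, contrary to (8).

Therefore $t=1$, and $X$ is the double of $L$. From $N=2|L|+1$ we get $|L|=h(p-1)$. Hence $L\sim M_{2p-3}$ and $S\sim M_{2p-1}$. ∎

## 5. Sign matrices with no close pair

For the rank problem, excluding $t\ge N/2$ takes more work. For $u\ne v$ put
$$q_{uv}=\frac{2t_{uv}}N-1 .$$

**Lemma 6.** *Let $\sigma,\kappa$ be real numbers such that $\sum_{v\ne u}q_{uv}(q_{uv}-\sigma)\le\kappa$ for every $u$. Then*
$$N\big((2+\sigma)^2-d\sigma^2\big)\le4d\,(1+\sigma+\kappa).$$

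*Proof.* Let $\mu_1,\dots,\mu_d$ be the nonzero eigenvalues of $S/N$, and let $\tau_j=\sum_i\mu_i^j$. Then $\tau_1=\tau_2=1$. By (2), with sums over ordered pairs,
$$\tau_3=\frac1N-\frac1{N^2}\sum_{u\ne v}q_{uv},\qquad \tau_4=\frac1N+\frac1{N^2}\sum_{u\ne v}q_{uv}^2 .$$
Hence $\tau_4+\sigma\tau_3\le(1+\sigma+\kappa)/N$. The Cauchy–Schwarz inequality for the $d$ numbers $2\mu_i^2+\sigma\mu_i$ gives
$$(2+\sigma)^2\le d\,(4\tau_4+4\sigma\tau_3+\sigma^2).$$
The two inequalities together give the claim. ∎

**Proposition 7.** *Let $d\ge5$ and $t\ge N/2$. Suppose that every hyperplane of $V$ contains at most $4N/5$ points, and every subspace of codimension $2$ contains at most $N/2$ points. Then $N<g(d)$.*

*Proof.* By (3) and the hypotheses,
$$0\le q_{uv}\le 3/5 .$$
Let $\xi_u$ be row $u$ of $S$ divided by $\sqrt N$. With the ordinary dot product, these are unit vectors in the $d$-dimensional row space of $S$. By (2), $|\xi_u\cdot\xi_v|=q_{uv}$.

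For three distinct points $u_1,u_2,u_3$ and any choice of signs $\eta_i=\pm\xi_{u_i}$, we have the Plotkin-type inequality
$$\eta_1\cdot\eta_2+\eta_1\cdot\eta_3+\eta_2\cdot\eta_3\le1. \tag{9}$$
Indeed, a coordinate in which all three vectors agree contributes $3/N$ to the left side. Every other coordinate contributes $-1/N$. By (F3), the coordinates of the first kind are the points in a subspace of codimension $2$. So there are at most $N/2$ of them, and (9) follows.

**Case $d\in\{5,6\}$.** Lemma 6 applies with $\sigma=3/5$ and $\kappa=0$. It gives $N\le160d/(169-9d)$. This is less than $7$ for $d=5$, and less than $9$ for $d=6$.

**Case $7\le d\le33$.** Take $\sigma=5/12$, and note that $\sigma>\sqrt2-1$. We show that Lemma 6 applies with $\kappa=1-\sigma$.

Fix $u$. Let $v_1,\dots,v_\ell$ be the points with $q_i:=q_{uv_i}>\sigma$. The other terms of the sum in Lemma 6 are nonpositive, so we may assume $\ell\ge1$. Choose $\eta_i=\pm\xi_{v_i}$ with $\eta_i\cdot\xi_u=q_i$, and put $Q=\sum_i q_i$. By (9), $\eta_i\cdot\eta_j\le1-q_i-q_j$ for $i\ne j$. Therefore
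$$Q^2\le\Big\|\sum_i\eta_i\Big\|^2\le\ell^2-2(\ell-1)Q .$$
It follows that
$$(Q+\ell-1)^2\le\ell^2+(\ell-1)^2\le\big(1+\sqrt2(\ell-1)\big)^2,$$
so $Q\le1+\sigma(\ell-1)$. Hence $\sum_i q_i(q_i-\sigma)\le Q-\ell\sigma\le1-\sigma$, as required.

Lemma 6 now gives
$$N\le\frac{1152\,d}{841-25d}.$$
This suffices throughout the range:

- For $7\le d\le10$ it gives $N<2d<g(d)$.
- For $11\le d\le22$ it gives $N<4d<g(d)$.
- For $23\le d\le33$ it gives $N\le2376<4095=g(23)\le g(d)$.

**Case $d\ge34$.** We use an averaging argument in the style of Blichfeldt and Rankin [9]. Put $c=1/\sqrt3$. We claim that every unit vector $e$ in the row space satisfies
$$\sum_u\max\{|\xi_u\cdot e|-c,\,0\}\le\tfrac23 . \tag{10}$$
Suppose $\ell\ge1$ terms are nonzero. Choose the corresponding $\eta_i=\pm\xi_{u_i}$ with $\eta_i\cdot e>c$. The left side of (10) is at most $\|\sum_i\eta_i\|-\ell c$.

- For $\ell=1$ this is $1-c<2/3$.
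- For $\ell=2$ it is at most $\sqrt{16/5}-2c<2/3$.
- For $\ell\ge3$, averaging (9) over all triples shows that the mean of the products $\eta_i\cdot\eta_j$, $i\neq j$, is at most $1/3$. So $\|\sum_i\eta_i\|^2\le\ell+\ell(\ell-1)/3<c^2(\ell+1)^2$, and the left side is less than $c<2/3$.

This proves (10).

Put $\nu=(d-3)/2$, so that $\nu>15$. For a uniformly random unit vector $e$, the variable $|\xi_u\cdot e|$ has density proportional to $(1-x^2)^\nu$ on $[0,1]$. Averaging (10) gives
$$N\int_c^1(x-c)(1-x^2)^\nu\,dx\le\frac23\int_0^1(1-x^2)^\nu\,dx\le\frac23\int_0^\infty\exp(-\nu x^2)\,dx=\frac13\sqrt{\frac\pi\nu}.$$
On $[c,1]$ we have $1-x^2\ge(1+c)(1-x)$. So the integral on the left is at least
$$(1+c)^\nu\int_c^1(x-c)(1-x)^\nu\,dx=\frac{(2/3)^\nu(1-c)^2}{(\nu+1)(\nu+2)}.$$
Since $\sqrt\pi/\big(3(1-c)^2\big)=3.307\ldots<10/3$, we obtain
$$N<\frac{10}3\cdot\frac{(\nu+1)(\nu+2)}{\sqrt\nu}\Big(\frac32\Big)^\nu .$$

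For all real $\nu\ge15$ we have $(\nu+1)(\nu+2)/\sqrt\nu<(4/3)^\nu$. Indeed, at $\nu=15$ the left side is below $71$ and the right side is above $74$. For $\nu\ge15$, the logarithmic derivative of the left side is below $1/8<\log(4/3)$. Hence
$$N<\frac{10}3\,2^\nu<\frac5{\sqrt2}\,2^\nu-1\le g(d).\qquad∎$$

## 6. Proof of Theorem 4(b)

We use induction on $d$. Lemma 3 covers $d\le4$. Let $d\ge5$ and $N\ge g(d)=2g(d-2)+1$. It suffices to show that $S\sim M_d$.

### Step 1: $t<N/2$

Suppose $t\ge N/2$. By (4), every set of more than $N/2$ points is reduced. By induction, a subspace of codimension $2$ then contains at most $\max\{N/2,g(d-2)\}=N/2$ points. Likewise, a hyperplane contains at most $\max\{N/2,g(d-1)\}$ points. This is at most $4N/5$, because $g(d-1)\le\frac45g(d)$. Proposition 7 gives $N<g(d)$, a contradiction.

### Step 2: Lemma 5 applies

In the notation of Section 3, we have $|H|>N/2$, so $|L|>N/4>g(d-4)$. By induction and (F1), $H$ is not orthogonal to a totally isotropic plane. Induction also gives
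$$|L|\le g(d-2),\quad\text{with equality only if }L\sim M_{d-2}. \tag{11}$$
In particular $N>2|L|$. So Lemma 5 applies, and
$$s+t=N-|L|\ge g(d-2)+1. \tag{12}$$

### Step 3: $s\ge2$

Suppose $s=1$. Then $|L|=|H|-1\ge g(d-2)$, so $L\sim M_{d-2}$. By Lemma 5(v), this is not a double, so $d=6$. Then $|H|=5>N/2$, which forces $N=9$ and $t=4$.

We claim that $t_{ab}\le6$ for all $a\neq b$. Otherwise some $T_{ab}$ has exactly seven points, since it omits $a$ and $b$. It is reduced by (4), and has rank at most $5$ by (3). Hence $T_{ab}\sim M_5$. By (5), it contains points $x,y$ with $|T_{xy}\cap T_{ab}|=1$. Then $t_{xy}\le3<t$, a contradiction.

Thus $-1/9\le q_{ab}\le1/3$, and so $q_{ab}(q_{ab}-2/9)\le1/27$ for all $a\ne b$. Lemma 6 with $\sigma=2/9$ and $\kappa=8/27$ gives $376/9\le328/9$, which is false.

### Step 4: $t=1$

Suppose $t\ge2$. Put $\alpha=d(D)$ and $\beta=d-\alpha$. Since $s\ge2$, Lemma 3 gives $\alpha\ge3$.

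- If $T$ is reduced, then $3\le d(T)\le\beta$ and $t\le g(\beta)$.
- Otherwise $1\le d(T)\le\beta-2$ and $t\le2g(\beta-2)<g(\beta)$.

In both cases
$$\alpha,\beta\ge3,\qquad s\le g(\alpha),\qquad t\le g(\beta).$$

We need one small calculation. We have $E_3^{-1}=(I-J)/2$. Suppose $z$ lies in the span of three vectors with Gram matrix $E_3$, and has inner products $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{\pm1\}$ with them. Then
$$\langle z,z\rangle=\tfrac12\big(3-(\varepsilon_1+\varepsilon_2+\varepsilon_3)^2\big)\in\{1,-3\}. \tag{13}$$

*If $\beta=3$, then $T$ is not reduced, and hence $t=2$.* For otherwise $T\sim E_3$. Then $D$ spans $T^\perp$, which has dimension $d-3=\alpha$. So $w\in D^\perp=\operatorname{span}T$. Since $w$ is isotropic, this contradicts (13).

If $\alpha,\beta\ge4$, then $s+t\le2g(d-4)<g(d-2)$, contrary to (12). So one of $\alpha,\beta$ equals $3$, and (12) gives $g(d-2)-g(d-3)\le2$. For $d=6,7,8,9,10,\dots$ this difference is $1,3,2,6,4,\dots$, and it doubles whenever $d$ increases by $2$. Hence $d\in\{6,8\}$.

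*Suppose $d=8$.* By (12), $s+t\ge10$. If $\beta=3$, then $s+t\le7+2$, which is too small. So $\alpha=3$, $s=3$ and $t=7$. Then $|L|=N-10\ge9$, so $L\sim M_6$, which is a double.

Three points of $L$ have twins in $H$. Choose one of them, $a$, that is not the apex of $L$. By (5), some $z\in L$ satisfies $|T_{az}\cap L|=1$. The set $T_{az}\cap H$ is a union of twin classes of $H$, so it has at most two points. Now (6) gives $t\le4$, a contradiction.

*Suppose $d=6$.* Then $\alpha=\beta=3$ and $t=2$. By (12), $s=3$, so $|L|=N-5\ge4$ and $L\sim E_4$. Write $R=\{z\}$ and $T=\{x,x'\}$. By Lemma 5(ii), $\langle x,x'\rangle=-1$.

The vector $f=(x-x')/2$ has norm $1$ and is orthogonal to $D$ and $w$. Comparing dimensions gives the orthogonal decomposition
$$w^\perp=\operatorname{span}D\oplus\mathbb Rf\oplus\mathbb Rw .$$
Let $z_D$ be the component of $z\in w^\perp$ in $\operatorname{span}D$. Since $D\cup\{z\}\sim L\sim E_4$, formula (13) with $\varepsilon_1=\varepsilon_2=\varepsilon_3=-1$ gives $\langle z_D,z_D\rangle=-3$. Therefore
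$$1=\langle z,z\rangle=-3+\langle z,f\rangle^2 .$$
This is impossible, because $|\langle z,f\rangle|\le1$.

### Conclusion

We have shown that $t=1$. By Lemma 5(iv), $X$ is the double of $L$. From $N=2|L|+1\ge g(d)$ and (11) we get $L\sim M_{d-2}$. Hence $S\sim M_d$. ∎

## 7. Proofs of Theorems 1 and 2

By (1) and Theorem 4, a reduced graph of order $n$ and rank $r$ with $k$ negative eigenvalues satisfies
$$n\le g(r+1)-1=m(r)\qquad\text{and}\qquad n\le2^{k+1}-2 .$$
Equality holds in the first bound exactly for the descendants of $M_{r+1}$. It holds in the second exactly for the descendants of $M_{2k+1}$.

It remains to show that the descendants of $M_{r+1}$ form the family $\mathcal E_r$, and that $|\mathcal E_r|=\lfloor r/2\rfloor$. The only descendant of $M_3\sim E_3$ is $K_2$, and the only descendant of $M_4=E_4$ is $K_3$. We proceed by induction from $r$ to $r+2$.

Let $G$ be the descendant of $S=M_{r+1}$ at a point $y$, and switch so that $S=S(G)$. The descendants of $\widehat S$ are as follows.

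- Row $y+w$ of $\widehat S$ is all-ones. Reading off the entries $-1$ shows that the descendant at $y+w$ is $G^+$.
- The isometry that fixes $V$ and negates $w$ and $x_0$ shows that the descendant at $y-w$ is also $G^+$.
- Negating all the points $y'-w$ makes the apex row all-ones. The remaining block is $\begin{pmatrix}S&-S\\-S&S\end{pmatrix}$, so the descendant at the apex is $G^*$. In particular, $G^*$ is the same graph for every $G\in\mathcal E_r$.

Thus the descendants of $M_{r+3}$ form the family $\mathcal E_{r+2}$.

The graph $G^*$ is regular, while $G^+$ is not. Moreover, $G^+$ determines $G$: delete its unique pendant vertex and the neighbour of that vertex, and then merge vertices with equal neighbourhoods. Hence $|\mathcal E_{r+2}|=|\mathcal E_r|+1$, and so $|\mathcal E_r|=\lfloor r/2\rfloor$. ∎

## References

1. S. Akbari, P. J. Cameron and G. B. Khosrovshahi, *Ranks and signatures of adjacency matrices*, manuscript, 2004.
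2. S. Akbari, C. Elphick, H. Kumar, S. Pragada and Q. Tang, *A new conjecture on the inertia of graphs*, Discrete Math. 349 (2026), 114953; arXiv:2508.01163.
3. G. Basso, *False-twin-free graphs with a fixed number of negative eigenvalues*, Linear Algebra Appl. 618 (2021), 144–149.
4. E. Ghorbani, A. Mohammadian and B. Tayfeh-Rezaie, *Maximum order of triangle-free graphs with a given rank*, J. Graph Theory 79 (2015); arXiv:1404.3553.
5. E. Ghorbani, A. Mohammadian and B. Tayfeh-Rezaie, *On order and rank of graphs*, Combinatorica 35 (2015); arXiv:1201.3060.
6. W. H. Haemers and M. J. P. Peeters, *The maximum order of adjacency matrices of graphs with a given rank*, Des. Codes Cryptogr. 65 (2012), 223–232.
7. A. Kotlov and L. Lovász, *The rank and size of graphs*, J. Graph Theory 23 (1996), 185–189.
8. A. Mohammadian, *Real symmetric matrices and their negative eigenvalues*, Linear Algebra Appl. 640 (2022).
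9. R. A. Rankin, *The closest packing of spherical caps in $n$ dimensions*, Proc. Glasgow Math. Assoc. 2 (1955), 139–144.
10. J. J. Seidel, *A survey of two-graphs*, in Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Accad. Naz. Lincei, 1976.
11. A. Torgašev, *On graphs with a fixed number of negative eigenvalues*, Discrete Math. 57 (1985), 311–317.
12. A. Torgašev, *Graphs with exactly two negative eigenvalues*, Math. Nachr. 122 (1985), 135–140.
13. A. Torgašev, *Maximal canonical graphs with three negative eigenvalues*, Publ. Inst. Math. (Beograd) 45(59) (1989), 7–10.
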